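\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\lst}{\mathcal{L}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OFF}{\mathrm{OFF}}
\allowdisplaybreaks

\begin{document}

\title{Serving Stochastically Departing Customers:\\
A Fixed List Loses at Most Half a Customer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of \citet{Cygan}, in which a server collects rewards from customers who independently depart over time. The known near-optimal policies, due to \citet{Segev}, are fully adaptive and take quasi-polynomial time to compute. We prove that some priority list, fixed in advance, falls short of the optimal adaptive policy by at most half the largest single reward, regardless of the number of customers. The bound holds even against the natural LP relaxation, and the list also earns a $1-\frac{1}{2e}\approx0.816$ fraction of the LP value. Both constants are best possible, so we determine the additive and multiplicative gaps of this relaxation exactly. Up to a factor of $1-\eps$, the list is computed deterministically in time polynomial in the input size and $\frac1\eps$.

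These results hold for a multi-stage matching problem with any number of unrelated servers, where the additive loss is half the reward of a single stage. In the original model, the same algorithm is $(1-\frac1e+\delta)$-competitive against a clairvoyant benchmark for an absolute constant $\delta>0$, which answers the open question of whether $1-\frac1e$ can be exceeded. The main tool is a lossless rounding of fluid schedules into priority lists.
\end{abstract}

\tableofcontents

\section{Introduction}

A service provider facing impatient customers must trade value against urgency. Serving a valuable but patient customer wastes a chance to catch somebody who is about to leave, while postponing that customer risks a large loss. \citet{Cygan} isolated this tradeoff in a simple model: $n$ customers wait for a single server, one is served in each stage, and the others independently leave with known probabilities.

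An optimal policy may react to every departure, and its dynamic program has exponentially many states. There is also good reason to expect such reactions to matter. Over $T$ stages, the time at which the server reaches a given customer can fluctuate by order $\sqrt T$, which suggests that a policy committed in advance should lose about $\sqrt T$ rewards. We show that the best such policy loses at most half of one reward.

Section~\ref{sec:model} describes the model, Section~\ref{sec:known} reviews known results and open questions, Section~\ref{sec:results} states our results, and Section~\ref{sec:related} discusses related work.

\subsection{Model description}\label{sec:model}

\paragraph{Input parameters and system dynamics.}
There are $n$ customers and $k$ servers. Serving customer $i$ by server $j$ yields a reward $r_{ij}\ge0$. Stages are numbered $t=0,1,\ldots$, and everybody is available at stage $0$. In each stage, a policy picks a matching between servers and available customers. The matched customers yield their rewards and leave. Each remaining customer $i$ then independently departs with probability $p_{it}$.

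We assume throughout that $p_{it}$ is non-increasing in $t$. The \emph{original model} is the special case where $k=1$ and $p_{it}=p_i$. There, rewards are denoted by $r_i$.

Equivalently, the customers have independent hidden deadlines $D_i$, and customer $i$ can be served only in stages $t\le D_i$. Let
\[
S_i(t)=\Pr[D_i\ge t]=\prod_{s<t}(1-p_{is}),
\]
and extend $S_i$ to $[0,\infty)$ by linear interpolation. Since $S_i(t)-S_i(t+1)=p_{it}S_i(t)$ is non-increasing, $S_i$ is convex, with slopes in $[-1,0]$.

\paragraph{List policies.}
A \emph{list policy} $\lst$ gives the servers disjoint ordered lists of customers. In every stage, each server serves the first available customer on its own list. Equivalently, a server scans its list with a counter $\tau$, initially $0$. Customer $i$ is served if and only if $D_i\ge\tau$, in which case $\tau$ is incremented. We denote the expected reward by $\rev(\lst)$.

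\paragraph{Benchmarks.}
Let $\OPT$ be the optimal expected reward of an adaptive policy, and let $\OFF$ be the optimal expected reward when all deadlines are known in advance. The time-indexed relaxation is
\begin{equation}\label{eq:lp}
\LP=\max\Big\{\sum_{i,j,t}r_{ij}x_{ijt}\;:\;
\sum_i x_{ijt}\le1\ \ \forall j,t,\quad
\sum_{j,t}\frac{x_{ijt}}{S_i(t)}\le1\ \ \forall i,\quad x\ge0\Big\},
\end{equation}
where $0\le t<n$ and variables with $S_i(t)=0$ are omitted. Finally, let $r_{\max}=\max_{i,j}r_{ij}$, and let $W$ be the maximum reward of a single matching. When $k=1$, we have $W=r_{\max}$.

\subsection{Known results and open questions}\label{sec:known}

\paragraph{The adaptive benchmark.}
For the original model, \citet{Cygan} gave a polynomial-time policy that earns $0.709$ times the LP value, and showed that no policy can guarantee more than $1-\frac1{2e}$ of it. \citet{Segev} moved away from linear programming and computed a $(1-\eps)$-optimal adaptive policy in $n^{O_\eps(\log^2n)}$ time. He asked whether $0.709$ can be meaningfully improved in polynomial time, and whether $1-\frac1e$ can be improved when several customers may be served per stage.

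\paragraph{The offline benchmark.}
The vertex-weighted matching algorithm of \citet{AGKM} earns $(1-\frac1e)\cdot\OFF$ in the original model, while \citet{Cygan} showed that no competitive ratio above roughly $0.648$ is possible. Whether $1-\frac1e$ can be exceeded is recorded as open by \citet[Sec.~1.2]{Segev}.

\paragraph{Research questions.}
This leaves three basic questions. How much is adaptivity worth? How far can the relaxation be from the adaptive optimum? Do memoryless departures admit a better competitive ratio than adversarial ones?

\subsection{Contributions and techniques}\label{sec:results}

Our main result addresses the first two questions, since $\LP\ge\OPT$.

\begin{theorem}\label{thm:main}
Every instance has a list policy $\lst$ with
\[
\rev(\lst)\ \ge\ \max\Big\{\LP-\frac W2,\ \Big(1-\frac1{2e}\Big)\cdot\LP\Big\}.
\]
For every $\eps>0$, a list policy earning at least $1-\eps$ times this bound can be computed deterministically in time polynomial in the input size and $\frac1\eps$.
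\end{theorem}

\begin{theorem}\label{thm:tight}
Neither of the constants $\frac12$ and $1-\frac1{2e}$ can be improved, even for adaptive policies in the original model with unit rewards.
\end{theorem}

The multiplicative half of Theorem~\ref{thm:tight} is due to \citet{Cygan}. In the original model, Theorem~\ref{thm:main} shows that a fixed list is $(1-\eps)$-optimal as soon as $\OPT\ge\frac{r_{\max}}{2\eps}$. It also gives a $0.816$-approximation on all instances, including those where any number $k$ of customers can be served in every stage.

Some assumption on patience is necessary. Take one server and $2N$ unit-reward customers, each with a deadline equally likely to be $0$ or $N-1$. Then $\LP=N$, whereas $\OPT\le\E[\min\{N,1+\mathrm{Bin}(2N,\frac12)\}]=N-\Omega(\sqrt N)$.

The same algorithm answers the third question.

\begin{theorem}\label{thm:off}
There is an absolute constant $\delta>0$ such that, in the original model, a list with $\rev(\lst)\ge(1-\frac1e+\delta)\cdot\OFF$ can be computed in deterministic polynomial time. No policy has a competitive ratio above $\frac25(1+e^{-1/2})<0.643$.
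\end{theorem}

Our constant $\delta$ is very small, and we do not evaluate it.

\paragraph{Main technical ideas.}
We make no attempt to keep the random process close to its mean. By convexity, a customer reached at a random time is at least as likely to be present as one reached at the mean of that time. Therefore, a fluid schedule in which everybody appears once can be implemented with no loss. An exchange procedure turns an arbitrary fluid schedule into one of this form, again with no loss. All that remains is to compare fluid schedules with the two benchmarks.

\subsection{Related work}\label{sec:related}

\paragraph{Scheduling and matching with abandonment.}
\citet{Glazebrook} and \citet{Argon} study priority rules and heuristics for clearing impatient jobs with random service times. For one server with arbitrary patience and service distributions, \citet{Xu} obtain a $(0.316-\eps)$-approximation from a generalization of~\eqref{eq:lp}. In stationary markets with arrivals, \citet{Amani} give adaptive approximation schemes for special networks, and \citet{Arnosti} prove constant-factor guarantees for static priorities. We are not aware of an earlier additive guarantee for our model that is independent of $n$.

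\paragraph{Origins of the tools.}
Moving along alternating paths and cycles is the pipage rounding of \citet{AS}. The new difficulty here is that changing one variable shifts all later customers in time. Discarding options at random to meet prescribed marginals is a standard attenuation device \citep{Alaei,Ma}. Giving up a fraction of the stages in order to reach customers earlier appears in \citet{Segev}. The calculation~\eqref{eq:base}, which recovers $1-\frac1e$, is the one used for first-price auctions by \citet{ST}.

\section{Technical Overview}\label{sec:overview}

This section presents the algorithm and derives Theorem~\ref{thm:main}. The exchange procedure is deferred to Section~\ref{sec:exchange}.

\subsection{Preliminary step: A finer relaxation}

The following fact is standard, and Appendix~\ref{app:lp} includes a proof.

\begin{lemma}\label{lem:lp}
$\OPT\le\LP$.
\end{lemma}

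Let $h$ be the reciprocal of a positive integer. We keep stage $0$ intact and split later stages into cells of length $h$. Formally, let $\Gamma=\{0\}\cup\{1,1+h,\ldots,n\}$, with $C_0=[0,1)$ and $C_s=[s,s+h)$ for $s\ge1$. Our algorithm solves
\[
\LP_h=\max\Big\{\sum_{i,j,s}r_{ij}x_{ijs}\;:\;
\sum_i x_{ijs}\le|C_s|\ \ \forall j,s,\quad
\sum_{j,s}\frac{x_{ijs}}{S_i(s)}\le1\ \ \forall i,\quad x\ge0\Big\},
\]
where $s$ ranges over $\Gamma$ and variables with $S_i(s)=0$ are omitted. Note that $\LP_h\ge r_{\max}$.

\subsection{Step 1: Spreading stages over time}

From now on, let $\alpha=1-\frac1{2e}$.

\begin{lemma}\label{lem:retime}
For every $h$, we have $\LP_h\ge\max\{\LP-\frac W2,\ \alpha\cdot\LP\}$.
\end{lemma}

The proof replaces stage $t$ by an interval $I_t$ taken from one of two families:
\begin{enumerate}
\item[(a)] $I_0=[0,\frac12)$, and $I_t=[t-\frac12,t+\frac12)$ for $t\ge1$;
\item[(b)] $I_t=[\alpha t,\alpha(t+1))$ for $t\ge0$.
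\end{enumerate}
Let $\hat S_i$ equal $1$ on $[0,1)$ and $S_i$ elsewhere. Appendix~\ref{app:int} verifies the next claim.

\begin{claim}\label{clm:int}
For both families, $S_i(t)\int_{I_t}\frac{ds}{\hat S_i(s)}\le1$ whenever $S_i(t)>0$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:retime}]
Let $x$ be optimal for~\eqref{eq:lp}, and set $x'_{ijs}=\sum_t|I_t\cap C_s|\,x_{ijt}$. The intervals are disjoint, so $\sum_ix'_{ijs}\le|C_s|$. Since $\hat S_i\le S_i(s)$ throughout $C_s$,
\[
\sum_{j,s}\frac{x'_{ijs}}{S_i(s)}
\le\sum_{j,t}x_{ijt}\int_{I_t}\frac{ds}{\hat S_i(s)}
\le\sum_{j,t}\frac{x_{ijt}}{S_i(t)}\le1.
\]
Thus $x'$ is feasible, with value $\sum_t|I_t|\sum_{i,j}r_{ij}x_{ijt}$. For family~(b), this is $\alpha\cdot\LP$. For family~(a), only half of the stage-$0$ value is lost. That value is at most $W$, since $(x_{ij0})$ is a fractional bipartite matching.
\end{proof}

\subsection{Step 2: Creating an integral plan}

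\paragraph{Plans.}
A \emph{plan} consists of numbers $z_{ij}\ge0$ with $\sum_iz_{ij}\le1$ for every $j$, which describe stage $0$, and a finite sequence of \emph{pieces} for each server. A piece $e$ has a server $j(e)$, an owner $i(e)\in[n]$, and a mass $x_e>0$. We write $S_e=S_{i(e)}$, and $f\prec e$ when $f$ precedes $e$ on the same server. The \emph{position} and \emph{load} of $e$ are
\[
\pi_e=1+\sum_{f\prec e}x_f
\qquad\text{and}\qquad
\ell_e=\frac{x_e}{S_e(\pi_e)}.
\]
The plan is \emph{feasible} if all these denominators are positive and
\[
\sum_jz_{ij}+\sum_{e:\,i(e)=i}\ell_e\le1\qquad\text{for every customer }i.
\]
Its value is $\sum_{i,j}r_{ij}z_{ij}+\sum_er_{i(e)j(e)}x_e$. It is \emph{integral} if $z$ is a $0$--$1$ vector and every customer appears at most once in total, either in $z$ or as the owner of a piece. The masses may still be fractional.

\begin{lemma}\label{lem:plan}
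An optimal solution to $\LP_h$ yields a feasible plan of value at least $(1-hk)\cdot\LP_h$.
\end{lemma}

\begin{proof}
Set $z_{ij}=x_{ij0}$ and discard the cell $C_1$, losing at most $hk\,r_{\max}\le hk\cdot\LP_h$. Turn every positive $x_{ijs}$ with $s>1$ into a piece, and order the pieces of each server by $s$. The cells $C_{1+h},\ldots,C_s$ have total length $s-1$. Hence a piece from $C_s$ has position at most $s$, and load at most $x_{ijs}/S_i(s)$.
\end{proof}

The next result is the core of the algorithm. It is proved in Section~\ref{sec:exchange}.

\begin{theorem}\label{thm:exchange}
Every feasible plan can be converted into a feasible integral plan of at least the same value, using polynomially many arithmetic operations.
\end{theorem}

\subsection{Step 3: From integral plans to lists}

\begin{lemma}\label{lem:list}
Given a feasible integral plan of value $V$, a list policy with $\rev(\lst)\ge V$ can be computed using polynomially many arithmetic operations.
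\end{lemma}

\begin{proof}
The servers have disjoint sets of customers, so consider one server $j$. Its list starts with the customer having $z_{ij}=1$. If there is none, we temporarily use a zero-reward dummy. Either way, the counter then equals $1$. Next, for each piece $e$ in order, we append its owner independently with a probability $\theta_e$.

We choose these probabilities inductively, so that the owner of $e$ is served with probability exactly $x_e$. Let $\tau_e$ be the counter just before $e$. By induction, $\E[\tau_e]=1+\sum_{f\prec e}x_f=\pi_e$. The owner of $e$ has not appeared before, so $D_{i(e)}$ is independent of $\tau_e$. By Jensen's inequality and $\ell_e\le1$,
\[
\Pr[D_{i(e)}\ge\tau_e]=\E[S_e(\tau_e)]\ge S_e(\pi_e)\ge x_e.
\]
We may therefore take $\theta_e=x_e/\E[S_e(\tau_e)]$. The resulting random lists earn exactly $V$ in expectation.

The expected reward is multilinear in $(\theta_e)$, and can be evaluated by propagating the distribution of the counter. Fixing these variables one at a time to the better of $0$ and $1$ gives deterministic lists. Finally, delete the dummies. The update $\tau\mapsto\tau+\mathbf 1[D_i\ge\tau]$ is non-decreasing on the integers. Thus, for every realization of the deadlines, no later counter value increases, and everybody who was served is still served.
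\end{proof}

\subsection{Algorithmic consequences}

Lemma~\ref{lem:plan}, Theorem~\ref{thm:exchange} and Lemma~\ref{lem:list} produce a list policy with
\begin{equation}\label{eq:alg}
\rev(\lst)\ge(1-hk)\cdot\LP_h.
\end{equation}
To keep bit lengths polynomial, we round the masses and $z$ down after every exchange, and round each $\theta_e$ down when it is computed. This only decreases positions, loads and the expectations $\E[\tau_e]$, so all steps remain valid. Polynomially many bits make the extra loss at most $\frac\eps2r_{\max}$.

Taking $h=1/\lceil2k/\eps\rceil$ and applying Lemma~\ref{lem:retime} proves the algorithmic part of Theorem~\ref{thm:main}. There are finitely many list policies, so letting $\eps\to0$ proves the existence part.

\section{Lossless Rounding of Plans}\label{sec:exchange}

This section proves Theorem~\ref{thm:exchange}. The feasibility constraints are nonlinear, since every mass affects all later positions. Nevertheless, we find a line segment of feasible plans through the current one, with a variable vanishing at each end.

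\subsection{Choosing an alternating path or cycle}

Form a weighted bipartite graph $G$, with customers on one side and with servers and pieces on the other. It has an edge $(i,j)$ of weight $z_{ij}$ whenever $z_{ij}>0$, and an edge $(i(e),e)$ of weight $\ell_e$ for every piece $e$. Every vertex has weighted degree at most $1$, and every piece is a leaf.

If $G$ is a matching, raising each positive $z_{ij}$ to $1$ gives the required integral plan. Otherwise, $G$ contains a cycle, or a leaf-to-leaf path with at least two edges. Give its edges alternating signs $\sigma=\pm1$, and give all other edges the sign $0$. Let $\sigma_e$ be the sign of the edge at piece $e$.

Only the ends of a path can be pieces. If both ends are pieces, the path has an even number of edges. Consequently,
\begin{equation}\label{eq:signs}
\text{at most two pieces have a non-zero sign, and if there are two, their signs are opposite.}
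\end{equation}

\subsection{Propagating the change}

Let $g_e\in[-1,0]$ be the right derivative of $S_e$ at $\pi_e$. Along each server's sequence, define recursively
\[
\Delta_e=\sum_{f\prec e}d_f,
\qquad
d_e=\sigma_eS_e(\pi_e)+\ell_eg_e\Delta_e.
\]
For real $\theta$, set $z_{ij}(\theta)=z_{ij}+\theta\sigma_{ij}$ and $x_e(\theta)=x_e+\theta d_e$. The position of $e$ becomes $\pi_e+\theta\Delta_e$. Let $\Theta$ be the set of $\theta$ for which $z(\theta)\ge0$ and $x(\theta)\ge0$. This is a closed interval with $0$ in its interior.

\begin{claim}\label{clm:sign}
$\sigma_e\Delta_e\le0$ for every piece $e$.
\end{claim}

\begin{proof}
On each server, $\Delta$ is zero up to and including the first piece $f$ with a non-zero sign. Immediately after $f$, it equals $\sigma_fS_f(\pi_f)$. Each subsequent piece $e$ with $\sigma_e=0$ multiplies it by $1+\ell_eg_e\in[0,1]$. Thus, if a second piece $e$ with a non-zero sign is reached, then $\sigma_f\Delta_e\ge0$. By~\eqref{eq:signs}, $\sigma_e=-\sigma_f$.
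\end{proof}

\begin{claim}\label{clm:feas}
The interval $\Theta$ is bounded. For every $\theta\in\Theta$, the plan $(z(\theta),x(\theta))$ is feasible once pieces of mass zero are deleted.
\end{claim}

\begin{proof}
By Claim~\ref{clm:sign} and $g_e\le0$, for every real $\theta$,
\begin{equation}\label{eq:key}
(\ell_e+\theta\sigma_e)\big(S_e(\pi_e)+\theta g_e\Delta_e\big)
=x_e(\theta)+\theta^2g_e\sigma_e\Delta_e\ \ge\ x_e(\theta).
\end{equation}
If $\sigma_e\ne0$, this shows that $x_e(\theta)\le0$ at the point where $\ell_e+\theta\sigma_e$ vanishes. As $x_e(\cdot)$ is affine and positive at $0$, it is negative beyond that point. Hence all the \emph{shifted weights} $z_{ij}+\theta\sigma_{ij}$ and $\ell_e+\theta\sigma_e$ are non-negative on $\Theta$. Both signs occur, so $\Theta$ is bounded.

Fix $\theta\in\Theta$. A convex function lies above its tangents, so~\eqref{eq:key} gives
\[
x_e(\theta)\le(\ell_e+\theta\sigma_e)\cdot S_e(\pi_e+\theta\Delta_e).
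\]
Every surviving piece therefore has a positive denominator, and a load of at most its shifted weight.

It remains to check that shifted weights sum to at most $1$ at every vertex. This sum can change only at an end of the path. Such an end has a single edge. That edge also meets an inner vertex, where the shifted weights are non-negative and sum to at most $1$.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:exchange}}

The value of the plan is affine in $\theta$, so one endpoint of $\Theta$ is at least as good as $0$. At that endpoint, a positive $z_{ij}$ or a mass becomes zero. Moving there removes an edge from $G$ and creates none. After at most as many exchanges as $G$ initially has edges, it is a matching. \qed

\section{The Offline Benchmark}\label{sec:off}

This section proves the positive part of Theorem~\ref{thm:off}. The upper bound is proved in Appendix~\ref{app:upper}. We work in the original model and write $a_i=1-p_i$, $c=1-\frac1e$, $\beta=\frac1c$ and $P=\LP_h$, where we may assume $P>0$. By~\eqref{eq:alg}, it suffices to show that $\OFF\le(\beta-\delta')P$ for an absolute constant $\delta'>0$ that does not depend on $h$.

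\subsection{Proof outline}

\paragraph{Dual prices.}
By duality, there are $\lambda_s,u_i\ge0$ with
\[
P=\sum_s|C_s|\lambda_s+\sum_iu_i,
\qquad
u_i\ge S_i(s)(r_i-\lambda_s)\quad\forall i,s.
\]
Replacing $\lambda$ by its running minimum preserves feasibility, so we take it to be non-increasing. The total capacity $n+h$ exceeds the total mass of any solution, so complementary slackness gives $\lambda_n=0$. For $b\ge0$, let
\[
m(b)=\min\{s\in\Gamma:\lambda_s\le b\}=\sum_s|C_s|\cdot\mathbf 1[\lambda_s>b].
\]
Set $L=\lambda_0$ and $M=\int_0^\infty m(b)\,db$. The function $m$ is non-increasing, is at least $1$ on $[0,L)$, and vanishes on $[L,\infty)$. Moreover,
\begin{equation}\label{eq:dual}
P=M+\sum_iu_i,
\qquad
(r_i-b)\,S_i(m(b))\le u_i\quad\text{for all }i\text{ and }b\ge0.
\end{equation}

\paragraph{Bounding the offline optimum.}
For any integer $t\ge0$, a schedule serves at most $t+|\{i:r_i>v,\ D_i\ge t\}|$ customers with reward above $v$. Take expectations, interpolate in $t$, and integrate over $v$. For every measurable function $\nu\ge0$, this gives
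\begin{equation}\label{eq:off}
\OFF\le\int_0^\infty\nu(v)\,dv+\sum_i\int_0^{r_i}S_i(\nu(v))\,dv.
\end{equation}
For $\nu_0(v)=m(cv)$, the first term is $\beta M$, and by~\eqref{eq:dual},
\begin{equation}\label{eq:base}
\int_0^{r_i}S_i(m(cv))\,dv\le\int_0^{r_i}\frac{u_i}{r_i-cv}\,dv=\beta u_i.
\end{equation}
Thus $\OFF\le\beta P$. We improve on $\nu_0$ in two ways, depending on the size of $L$.

\begin{lemma}\label{lem:large}
If $K\ge1$ and $L\ge P/K$, then $\OFF\le(\beta-10^{-5}K^{-3})P$.
\end{lemma}

\begin{lemma}\label{lem:small}
There is an absolute constant $\delta_1\in(0,1)$ such that $\OFF\le(\beta-\delta_1)P+2L$.
\end{lemma}

Take $K=4/\delta_1$. If Lemma~\ref{lem:large} does not apply, then Lemma~\ref{lem:small} gives $\OFF\le(\beta-\delta_1/2)P$. Running our algorithm with a sufficiently small constant $\eps$ therefore yields the desired list.

\subsection{Proof of Lemma~\ref{lem:large}}

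Let $\theta=\frac1{100K}$ and $\eta=\frac{\theta^2}{10}$. Obtain $\nu$ from $\nu_0$ by setting it to zero on $[(1-\eta)\beta L,\beta L)$. Since $\nu_0\ge1$ there, the first term of~\eqref{eq:off} drops by at least $\beta\eta L\ge10^{-5}K^{-3}P$. It suffices to show that the term of each customer $i$ remains at most $\beta u_i$. This term changes only if $r_i>(1-\eta)\beta L$, so assume $r_i\ge1.5L$.

\paragraph{Case 1: $p_i\le\theta$.}
By monotonicity, $m(L/10)\le10M/L\le10K$. Since $S_i(s)\ge1-p_is$, inequality~\eqref{eq:dual} gives $u_i\ge0.9(r_i-L/10)\ge0.84r_i$. The customer's term is at most $r_i\le\beta u_i$.

\paragraph{Case 2: $p_i>\theta$.}
Taking $b=L$ in~\eqref{eq:dual} gives $u_i\ge r_i-L$. For $b\in[(1-\frac\theta4)L,(1-\eta)L]$, we therefore have
\[
S_i(m(b))\le1-\theta
\qquad\text{and}\qquad
\frac{u_i}{r_i-b}\ge1-\frac{L-b}{r_i-b}\ge1-\frac\theta2.
\]
Hence~\eqref{eq:base} holds with a slack of at least $\beta(\frac\theta4-\eta)L\cdot\frac\theta2\ge\beta\eta L$. Changing $\nu_0$ on an interval of length $\beta\eta L$ increases the term by no more than this slack. \qed

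\subsection{Proof of Lemma~\ref{lem:small}}

If~\eqref{eq:base} is nearly an equality for a customer, then $m$ is nearly logarithmic at the scale of that customer's reward. We show that such scales are well separated, which lets us improve $\nu_0$ at each of them.

\paragraph{A family of bounds.}
Consider measurable functions $\varphi$ with $0.5v\le\varphi(v)\le0.8v$. Apply~\eqref{eq:off} to $\nu(v)=\lceil m(\varphi(v))\rceil$, which vanishes for $v\ge2L$. With the convention $0^0=1$, we obtain
\begin{equation}\label{eq:phi}
\OFF\le2L+B(\varphi)+\sum_iU_i(\varphi),
\quad
B(\varphi)=\int_0^\infty m(\varphi(v))\,dv,
\quad
U_i(\varphi)=\int_0^{r_i}a_i^{m(\varphi(v))}\,dv.
\end{equation}
Since $a_i^s\le S_i(s)$, inequality~\eqref{eq:dual} gives
\begin{equation}\label{eq:U}
U_i(\varphi)\le u_i\int_0^{r_i}\frac{dv}{r_i-\varphi(v)}\le1.25\ln5\cdot u_i\le3u_i.
\end{equation}
We will average~\eqref{eq:phi} over $\varphi_0(v)=cv$, a modification $\varphi_1$ of $\varphi_0$, and $\varphi_2(v)=0.8v$. Customers with $r_iu_i=0$ contribute nothing and are ignored.

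\paragraph{Tight customers.}
Let $G_i(z)=\frac{r_i}{u_i}a_i^{m(r_iz)}$ for $z\in[0,1)$. This function is non-decreasing and at most $\frac1{1-z}$, and $U_i(\varphi_0)=\beta u_i\int_0^cG_i(z)\,dz$. For a constant $\xi\in(0,10^{-4}]$ to be fixed below, call $i$ \emph{tight} if $G_i(z)\ge\frac{e^{-\xi}}{1-z}$ for all $z\in[\xi,c]$, and \emph{loose} otherwise.

Suppose the inequality fails at $z$. For $z'\in[z-\xi/6,z]$, we have $\frac{1-z'}{1-z}\le e^{\xi/2}$, and so $G_i(z')\le\frac{e^{-\xi/2}}{1-z'}\le\frac1{1-z'}-\frac\xi3$. As $\int_0^c\frac{dz}{1-z}=1$, it follows that
\begin{equation}\label{eq:loose}
U_i(\varphi_0)\le\beta(1-\xi^2/18)\,u_i\qquad\text{for every loose }i.
\end{equation}
For a tight customer, $G_i$ is positive and non-constant on $[\xi,c]$, which forces $0<a_i<1$. Setting $q_i=-\ln a_i$ and taking logarithms gives
\begin{equation}\label{eq:shape}
\Big|q_i\big(m(r_iz)-m(r_iz')\big)-\ln\frac{1-z}{1-z'}\Big|\le\xi
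\qquad\text{for all }z,z'\in[\xi,c].
\end{equation}

\paragraph{Separation of scales.}
For $\rho\in(0,1]$, define
\[
H(\rho)=\rho\int_{0.4}^{0.6}\Big(\frac1{1-0.505\rho}-\frac1{1-z\rho}\Big)dz.
\]
Then $H(\rho)\le\rho/2$ and $H(1)=\frac{0.2}{0.495}-\ln1.5<-0.0014$. Fix $\rho_1\in(\frac12,1)$ such that $H\le-0.001$ on $[\rho_1,1]$, and let $\rho_0=0.001$.

\begin{claim}\label{clm:sep}
If $\xi$ is a sufficiently small absolute constant, no two tight customers have a reward ratio in $[\rho_0,\rho_1]$.
\end{claim}

\begin{proof}
Let
\[
\Phi(\rho)=\int_{0.4}^{0.6}\frac{\rho\,dz}{1-\rho z}\bigg/\int_{0.2}^{0.4}\frac{\rho\,dz}{1-\rho z}.
\]
For $\rho<1$, the ratio of $\frac\rho{1-\rho z}$ to $\frac1{1-z}$ is strictly decreasing in $z$, so $\Phi(\rho)<\Phi(1)$. By continuity, $\Phi(1)-\Phi(\rho)$ is bounded away from zero on $[\rho_0,\rho_1]$.

Suppose that two tight customers have rewards $r$ and $r'=\rho r$ with $\rho$ in this range, and consider
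\[
Q=\frac{m(0.4r')-m(0.6r')}{m(0.2r')-m(0.4r')}.
\]
Applying~\eqref{eq:shape} to the customer with reward $r'$ gives $Q=\Phi(1)+O(\xi)$. Applying it to the other customer at $0.2\rho$, $0.4\rho$ and $0.6\rho$ gives $Q=\Phi(\rho)+O(\xi)$. The implied constants are absolute because $\rho\ge\rho_0$. For small $\xi$, this is a contradiction.
\end{proof}

Fix such a $\xi$. Let $w_1$ be the smallest reward of a tight customer, and let $w_{l+1}$ be the smallest such reward exceeding $w_l/\rho_1$, as long as one exists. Every tight reward lies in some interval $[w_l,w_l/\rho_1]$. By Claim~\ref{clm:sep}, $w_l\le\rho_0w_{l+1}$.

\paragraph{Flattening each scale.}
The intervals $J_l=[0.4\beta w_l,0.6\beta w_l]\subseteq[0,w_l]$ are disjoint. Let $\varphi_1=0.505w_l$ on each $J_l$, and $\varphi_1=\varphi_0$ elsewhere. On $J_l$, the ratio $\varphi_1(v)/v$ lies between $0.505c/0.6>0.5$ and $0.505c/0.4<0.8$, as required.

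Let $i$ be a tight customer with reward $w_l$. By~\eqref{eq:shape}, the modification on $J_l$ changes $B$ by
\[
\beta w_l\int_{0.4}^{0.6}\big(m(0.505w_l)-m(zw_l)\big)dz
\le\frac{\beta w_l}{q_i}\int_{0.4}^{0.6}\Big(\ln\frac{0.495}{1-z}+\xi\Big)dz<0.
\]
The last inequality holds since $\ln0.495<-0.703$, while the average of $\ln(1-z)$ over $[0.4,0.6]$ exceeds $-0.7$. Therefore $B(\varphi_1)\le\beta M$.

Now take a tight customer with $r_i\in[w_l,w_l/\rho_1]$. For $l'>l$, the interval $J_{l'}$ lies to the right of $r_i$. For $l'\le l$, it lies inside $[0,r_i]$, and the modification on it changes the integral in~\eqref{eq:U} by exactly $\beta H(w_{l'}/r_i)$. Hence
\begin{equation}\label{eq:tightU}
U_i(\varphi_1)\le\beta u_i\Big(1-0.001+\frac12\sum_{d\ge1}\rho_0^d\Big)\le\beta(1-0.0004)\,u_i.
\end{equation}

\paragraph{Averaging.}
Let $\eta_1=\xi^2/200$ and $\eta_2=10^{-4}\eta_1$. Average~\eqref{eq:phi} over $\varphi_0,\varphi_1,\varphi_2$ with weights $1-\eta_1-\eta_2,\ \eta_1,\ \eta_2$. Using $B(\varphi_2)=1.25M$ together with~\eqref{eq:U}, \eqref{eq:loose} and~\eqref{eq:tightU}, the resulting coefficients are at most
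\begin{itemize}
\item $\beta-\eta_2(\beta-1.25)$ for $M$;
\item $\beta-0.0004\beta\eta_1+3\eta_2$ for $u_i$, when $i$ is tight;
\item $\beta(1-\xi^2/18)+3(\eta_1+\eta_2)$ for $u_i$, when $i$ is loose.
\end{itemize}
All three are absolute constants smaller than $\beta$. Since $P=M+\sum_iu_i$, the lemma follows. \qed

\section{Concluding Remarks}

\paragraph{Remaining constants.}
Theorem~\ref{thm:main} is tight relative to the relaxation, but lists may do better relative to $\OPT$. On instances dominated by a few rewards, the quasi-polynomial scheme of \citet{Segev} gives a stronger guarantee than ours. The optimal competitive ratio lies strictly between $1-\frac1e$ and $0.643$, and we have not determined it.

\paragraph{Model extensions.}
Our rounding uses only the convexity of the survival functions and the fact that a server's clock equals the number of customers it has served. The latter property can fail with arrivals or with time-varying capacities. It would be interesting to know which additive guarantees survive in these settings.

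\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

Fix a policy, and let $x_{ijt}$ be the probability that server $j$ serves customer $i$ at stage $t$. Let $y_{ijt}$ be the same probability in a modified run, where $i$ never departs and all other randomness is unchanged. Then $\sum_{j,t}y_{ijt}\le1$. The modified run is independent of $D_i$, and when $D_i\ge t$, it agrees with the real run through the service step of stage $t$. Hence $x_{ijt}=S_i(t)y_{ijt}$, and $x$ satisfies the constraints of~\eqref{eq:lp} over an unbounded horizon.

Each server has total mass at most $n$. Its mass at stages $t\ge n$ can therefore be moved into unused capacity at stages $t<n$. As $S_i$ is non-increasing, this preserves the customer constraints. \qed

\subsection{Proof of Claim~\ref{clm:int}}\label{app:int}

The case $t=0$ is immediate. Fix $t\ge1$ with $S_i(t)>0$, drop the index $i$, and let $p=p_{it}<1$ and $a=1-p$. Since departure probabilities are non-increasing, $S(t)\le aS(t-1)$. Thus, for $y\in[0,1]$,
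\[
\frac{\hat S(t+y)}{S(t)}=1-py
\qquad\text{and}\qquad
\frac{\hat S(t-y)}{S(t)}\ge1+\frac pa\,y.
\]

\paragraph{Family (a).}
The claim is clear when $p=0$. Otherwise, the quantity in question is at most
\begin{align*}
\int_0^{1/2}\Big(\frac1{1-py}+\frac1{1+py/a}\Big)dy
&=-\ln\Big(1-\frac p2\Big)-\frac{(1-p)\ln(1-p)}p\\
&=1+\sum_{l\ge1}\frac{p^l}l\Big(\frac1{2^l}-\frac1{l+1}\Big)\ \le\ 1.
\end{align*}

\paragraph{Family (b).}
For $t=1$, we have $I_1=[1-\frac1{2e},2-\frac1e)$ and $S(1)\le1-p$. The quantity is therefore at most
\[
\frac{1-p}{2e}+\int_0^{1-1/e}\frac{dy}{1-py}.
\]
This expression is convex in $p$, and equals $\alpha$ at $p=0$ and $1$ at $p=1$.

For $t\ge2$, we have $\alpha t\le t-\frac1e$. Since $1/\hat S$ is non-decreasing, we may shift $I_t$ to the right until it becomes $[t-\frac1e,t+1-\frac3{2e})$. This gives the upper bound
\[
\frac1e+\int_0^{1-3/(2e)}\frac{dy}{1-y}=1+\frac1e-\ln\frac32<1,
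\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}

All instances below have one server and unit rewards. We refer to $1-p_i$ as the \emph{survival probability} of customer $i$.

\paragraph{The multiplicative constant.}
Take $N+1$ customers with survival probability $\frac1N$. Giving everybody mass $\frac1{N+1}$ at stages $0$ and $1$ shows that $\LP\ge2$. The reward from stage $2$ onward is at most the number of customers with $D_i\ge2$. Therefore
\[
\OPT\le2-\Big(1-\frac1N\Big)^{N+1}+\frac{N+1}{N^2}\ \longrightarrow\ 2-\frac1e.
\]

\paragraph{An optimal order.}
For the additive constant, we first note that it is optimal to serve the least patient available customer. Idling does not help, since keeping a customer adds at most $1$ to the future reward. Serving somebody else leaves the same set of customers, except that one is replaced by a less patient one. This does not help either, since a policy can simulate extra departures, as in \citet[Thm.~2.7]{Segev}.

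\paragraph{Poisson instances.}
Such an instance is specified by survival probabilities $0<a_1<\cdots<a_K<1$ and integers $0=T_0<\cdots<T_K$. The class sizes are independent, and class $l$ has $\mathrm{Poisson}(\mu_l)$ customers with survival probability $a_l$, where
\[
\mu_l=\sum_{t=T_{l-1}}^{T_l-1}a_l^{-t}.
\]
Let $\tau$ be the number of customers served in the optimal order, and let $T=T_K$. We call $\gamma=T-\E[\tau]$ the \emph{gap} of the instance.

\begin{claim}\label{clm:gap}
For every $y\in(0,1)$ and $\eta>0$, adding one class can make the gap at least $y\gamma+\frac{1-y^2}4-\eta$.
\end{claim}

\begin{proof}
Let $T'=T+d$, and add a class with survival probability $a=y^{1/d}=e^{-\rho}$ and mean size $\mu=\sum_{t=T}^{T'-1}a^{-t}$. We let $d\to\infty$, so that $\rho\to0$ and the new class comes last. Let $\tau'$ be the final counter, and let $X=\tau'-T'$.

When the counter equals $t$, scanning a new customer raises $a^{-t}$ by $a^{-t}(\frac1a-1)$ with probability $a^t$. Consequently,
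\[
\E[a^{-\tau'}]-\E[a^{-\tau}]=\mu\Big(\frac1a-1\Big)=a^{-T'}-a^{-T}.
\]
Multiplying by $a^{T'}$ gives $\E[e^{\rho X}-1]=y\,\E[e^{\rho(\tau-T)}-1]$. As $\tau$ is bounded by a Poisson variable that does not depend on $d$, the right-hand side is $-\rho y\gamma+o(\rho)$. The new gap is therefore
\begin{equation}\label{eq:gap}
-\E[X]=y\gamma+\E\Big[\frac{e^{\rho X}-1-\rho X}\rho\Big]+o(1).
\end{equation}

View the new customers as a unit-rate Poisson process on $[0,\mu]$. The counter stays at $t$ for a duration $a^{-t}E_t$, where the $E_t$ are independent standard exponentials. Condition on $\tau$, fix a real $\zeta$, and let $\kappa=T'+\lceil\zeta/\sqrt\rho\,\rceil$. For large $d$,
\[
\sqrt\rho\,X\ge\zeta
\quad\Longleftrightarrow\quad
\sum_{t=\tau}^{\kappa-1}a^{T'-t}E_t\le a^{T'}\mu.
\]
This sum has bounded coefficients, mean $a^{T'}\mu+\zeta/\sqrt\rho+O(1)$, and variance $(1+o(1))\frac{1-y^2}{2\rho}$. By Lyapunov's central limit theorem, $\sqrt\rho\,X$ converges in distribution to $Z\sim N(0,\frac{1-y^2}2)$.

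The variable inside the last expectation in~\eqref{eq:gap} is non-negative and converges in distribution to $Z^2/2$. By Fatou's lemma, that expectation is at least $\frac{1-y^2}4-o(1)$.
\end{proof}

Let $\gamma^*$ be the supremum of all gaps. If it is finite, Claim~\ref{clm:gap} gives $(1-y)\gamma^*\ge\frac{1-y^2}4$, that is, $\gamma^*\ge\frac{1+y}4$ for every $y\in(0,1)$. Hence $\gamma^*\ge\frac12$.

\paragraph{Returning to the original model.}
Fix a Poisson instance with gap $\gamma$, and let $N\to\infty$. Give class $l$ exactly $\lceil\mu_la_l^{-N}\rceil$ customers, and add $N^{2N-1}$ filler customers with survival probability $N^{-2}$.

In the relaxation, spread stages $0,\ldots,N-1$ evenly over the fillers. This is feasible since $\sum_{t<N}N^{2t}\le N^{2N-1}$. Spread stages $N+T_{l-1},\ldots,N+T_l-1$ evenly over class $l$, which is feasible by the definition of $\mu_l$. Thus $\LP\ge N+T$.

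A policy earns at most $N$ before stage $N$, and the expected number of fillers with $D_i\ge N$ is $\frac1N$. The numbers of customers with $D_i\ge N$ in the other classes are independent, converge to $\mathrm{Poisson}(\mu_l)$, and have bounded second moments. By memorylessness, $\OPT\le N+\E[\tau]+o(1)$. Therefore $\LP-\OPT\ge\gamma-o(1)$, while $W=1$. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:off}}\label{app:upper}

Let $N$ be a large perfect square, and let $\lambda_t=(1-e^{t/N-1})^+$. There are $\lceil\sqrt e\,N\rceil$ \emph{main} customers, with reward $1$ and survival probability $e^{-1/N}$. For each $0\le t<N$, there is also a group of $N^{2t+1}$ customers, with reward $\lambda_t$ and survival probability $N^{-2}$.

Take the prices $\lambda_t$, with $u_i=\frac1e$ for main customers and $u_i=N^{-2t-2}$ for members of group $t$. These values satisfy $u_i\ge S_i(s)(r_i-\lambda_s)$ at every stage $s$. By weak duality,
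\[
\OPT\le\LP\le(e^{-1}+e^{-1/2})N+O(1).
\]

A clairvoyant schedule splits time into blocks of $\sqrt N$ stages. In each block, it serves as many as possible of the main customers whose deadlines lie in the next block. For the block at time $sN$, with $s$ fixed, there are $(e^{1/2-s}+o(1))\sqrt N$ such customers with probability $1-o(1)$. Every unused stage $t<N$ goes to a member of group $t$, and one is available with probability at least $1-e^{-N}$. By Fatou's lemma,
\[
\liminf_{N\to\infty}\frac\OFF N
\ge\int_0^\infty\min\{1,e^{1/2-s}\}\,ds+\int_{1/2}^1(1-e^{1/2-s})(1-e^{s-1})\,ds
=\frac52e^{-1/2}.
\]
It follows that $\OPT/\OFF\le\frac25(1+e^{-1/2})+o(1)$. \qed

\end{document}
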